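\documentclass[10pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\pair}[1]{\langle #1 \rangle}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1.}}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Sym}{Sym}

\title[Cup products and curves of compact type]{Cup products in the Torelli group and curves of compact type}
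\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a rational cohomology class of the Torelli group $\I_g$ which extends over the curves of compact type is zero in degree greater than $2g-3$, although $\I_g$ has cohomological dimension $3g-5$. The bound is sharp for every $g \ge 3$. It follows that every cup product of $2g-2$ classes in $H^1(\I_g;\Q)$ vanishes, that the rational homology of $\I_g^1$ in degrees at least $2g-1$ dies under stabilization, and that every algebraic cycle of codimension at least $g-1$ on $\M_g$ is rationally null-homologous on Torelli space. The proof combines the complex of cycles with Artin vanishing at the Lagrangian cusps of Siegel space.
\end{abstract}
\maketitle

\section{Introduction}

This paper asks how far the cup product structure of surface bundles reaches into the cohomology of the Torelli group when the genus is fixed. We show that it never reaches the top third.

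Let $\I_g$, $\I_{g,*}$ and $\I_g^1$ be the Torelli groups of a genus $g$ surface that is closed, has a marked point, or has one boundary component. Put $H = H_1(\Sigma_g;\Z)$. All other homology and cohomology has rational coefficients.

N. Salter \cite{salter} showed that cup products in a surface bundle are computed by the twisted MMM classes $m_{0,k}$, which restrict on $\I_{g,*}$ to multiples of the higher Johnson invariants. By the contraction formulas of Kawazumi--Morita \cite{km}, the components of all twisted MMM classes lie in the ring generated by $H^1(\I_{g,*})$ and the Euler class $e$. In low degrees this ring is now understood. Work of A. Gaifullin \cite{gaifullin} and Kupers--Randal-Williams \cite{krw} gives a presentation of $H^*(\I_g^1)$ in degrees at most $(g-4)/4$, and in this range it is generated by $H^1$.

Much less is known in high degrees. Bestvina--Bux--Margalit \cite{bbm} proved that $\I_g$ has cohomological dimension $3g-5$, and its homology is infinitely generated in each degree from $2g-3$ to $3g-5$ \cite{bbm, gaifullininf}. As far as we know, the cohomological dimension was the only known upper bound, of linear size, for the length of a nonzero product of Johnson classes.

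We use just one property of these classes. Torelli space $\T_g$, the moduli space of smooth curves with a symplectic basis of homology, is a $K(\I_g,1)$. It is open in the manifold $\T_g^c$ of homologically marked curves of compact type, and the Johnson classes extend to $\T_g^c$.

\begin{maintheorem}[Vanishing above $2g-3$]\label{theorem:A}
For all $g \ge 2$ and $k > 2g-3$, the restriction map
\[
H^k(\T_g^c) \to H^k(\T_g) = H^k(\I_g)
\]
is zero.
\end{maintheorem}

R. Hain \cite{hainfin} initiated the study of the topology of $\T_g^c$, and bounded its homotopy dimension using the period map to Siegel space $\h_g$. Since $\h_g$ is Stein, Artin vanishing gives Theorem \ref{theorem:A} with $3g-3$ in place of $2g-3$, but this already follows from the cohomological dimension. The content of the theorem is a gain of $g$ over Artin's bound. No further gain is possible.

\begin{maintheorem}[Sharpness]\label{theorem:B}
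For all $g \ge 3$, the map $H^{2g-3}(\T_g^c) \to H^{2g-3}(\I_g)$ has infinite rank.
\end{maintheorem}

Our main application is the following.

\begin{maintheorem}[Vanishing of long cup products]\label{theorem:C}
Let $g \ge 3$.
\begin{enumerate}
\item The subring of $H^*(\I_g)$ generated by $H^1$ is zero in degrees $\ge 2g-2$.
\item The subring of $H^*(\I_g^1)$ generated by $H^1$ is zero in degrees $\ge 2g-1$.
\item The subring of $H^*(\I_{g,*})$ generated by $H^1$ and $e$ is zero in degrees $\ge 2g$.
\end{enumerate}
\end{maintheorem}

These relations do not follow from the quadratic ones. Hain \cite{haininf} showed that the kernel of $\wedge^2 H^1(\I_g) \to H^2(\I_g)$ is $V(2\lambda_2) \oplus V(0)$. A comparison of weights shows that, for a Lagrangian $L$, the space $\wedge^k(\wedge^3 L)$ injects into the quotient by these relations. That quotient is therefore nonzero up to degree $\binom g3$.

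The homology of $\I_g^1$ extends up to degree $3g-2$. Together with the stable computation, Theorem \ref{theorem:C} shows that its upper part is entirely unstable.

\begin{maintheorem}[Instability]\label{theorem:D}
Let $g \ge 3$, $k \ge 2g-1$ and $G \ge 4k+4$. Then the stabilization map $H_k(\I_g^1) \to H_k(\I_G^1)$ is zero.
\end{maintheorem}

E. Looijenga \cite{looijenga} proved that tautological classes on $\M_g$ vanish in codimension at least $g-1$. On Torelli space the same bound holds for all algebraic classes, at every level.

\begin{maintheorem}[Algebraic cycles]\label{theorem:E}
Let $g \ge 2$ and $\ell \ge 1$. The class of any algebraic cycle of codimension at least $g-1$ on the level $\ell$ moduli stack $\M_g[\ell]$ pulls back to zero in $H^*(\I_g)$.
\end{maintheorem}

Two questions are left open. We do not know whether Theorem \ref{theorem:C} is itself sharp: commuting bounding pair maps, as in \cite{churchfarb}, give nonzero products of length $g-2$ on $\I_g$. Our results also do not decide whether $H_k(\I_g)$ is finite-dimensional for $g-1 \le k \le 2g-4$.

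The method is as follows. The decomposition theorem splits off a summand of $H^*(\T_g^c)$ that accounts for the whole image in $H^*(\I_g)$. The complex of cycles of \cite{bbm} lets us compute this summand at deeper and deeper cusps, until the vanishing cycles span a Lagrangian. There, Artin vanishing improves by one degree for each homology class of vanishing cycle. Reassembling the cusps costs one degree for each linear relation among these classes, so the net gain is $g$. The count is modeled on the dimension count of \cite{bbm}. The unipotence of transvections that we use is also a key point in \cite{gaifullin}. See \cite{reinecke} for a $p$-adic vanishing theorem obtained from the Torelli map.

Section \ref{section:prelim} sets up the spaces and sheaves, and Section \ref{section:cusps} contains the topological input. Theorems \ref{theorem:A} and \ref{theorem:B} are proved in Sections \ref{section:A} and \ref{section:B}, and the applications in Section \ref{section:applications}.

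\section{Preliminaries}\label{section:prelim}

\subsection{Multicurves and systems}
Multicurves are taken up to isotopy and may be empty. For a multicurve $M$ on $\Sigma_g$, let $S(M)$ be the set of homology classes, up to sign, of its nonseparating components. A set of this form is a {\em system}. Subsets of systems are systems. Write $\pair S$ for the rational span of $S$, which is isotropic, and set
\[
\nu(S) = |S| - \dim \pair S.
\]
Let $T_a \in \Sp(H)$ be the transvection along $a$.

We use the nerve lemma in the following form. Suppose a polyhedral complex is a union of contractible subcomplexes $A_p$, indexed monotonically by a poset, and that for each point the set of $p$ with $A_p$ containing it has a least element. Then the complex is homotopy equivalent to the poset.

\subsection{Two bordifications}\label{subsection:bord}
For a system $S$, the tensors $a^2$ with $a \in S$ are linearly independent and span a cone of the second Voronoi fan. These cones define a partial toroidal compactification $\overline{\A}$ of $\A_g$, and the Torelli map extends to a morphism $\overline{\M}_g \to \overline{\A}$. This is due to Mumford and Namikawa; see \cite[Section 3]{ab}. By the Picard--Lefschetz formula, the ray of a node with vanishing cycle $c$ maps to $[c]^2$.

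Take the real oriented blow-up (Kato--Nakayama space) of $\overline{\M}_g$ along the divisor of nonseparating nodes, and that of $\overline{\A}$ along its boundary. Let $X$ and $Y$ be their $\Sp(H)$-covers. These are manifolds with corners, with interiors $\T_g^c$ and $\h_g$. The period map extends to a proper equivariant map
\[
t: X \to Y.
\]
The open faces $Y_S$ of $Y$ are indexed by systems, with $Y_\emptyset = \h_g$. The preimage $X_S = t^{-1}(Y_S)$ consists of the marked stable curves whose vanishing multicurve $M$ has $S(M) = S$. For $x \in H$, define closed sets
\[
Y_{\ge S} = \bigcup_{S' \supseteq S} Y_{S'}, \qquad
Y_{\ge S}(x) = \bigcup_{S' \supseteq S,\ x \in \pair{S'}} Y_{S'},
\]
and let $X_{\ge S}$ and $X_{\ge S}(x)$ be their preimages.

We need an explicit chart only when $L = \pair S$ is Lagrangian. View $\h_g$ as the tube domain in $\Sym^2 L_\C$, so that $T_a$ acts as translation by $a^2$ for $a \in L \cap H$. Let $\R^S$ and $\C^S$ be the real and complex spans of the $a^2$ with $a \in S$. Then
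\[
Y_S = \Sym^2 L_\C / i\R^S,
\]
which is an $\R^S$-bundle over the complex vector space $Z_S = \Sym^2 L_\C/\C^S$.

The universal cover of the real oriented blow-up of $\overline{\M}_g$ along its whole boundary is Harvey's bordification $\widehat{\T}$ of Teichm\"uller space \cite{harvey}. Its open faces $F_M$ are contractible and are indexed by multicurves. The union of the faces indexed by a convex subposet is homotopy equivalent to that subposet. Let $X^{(m)} \subset X$ be the locus of curves with exactly $m$ separating nodes. Over $X^{(m)}$, the map $\widehat{\T}/\I_g \to X$ is a bundle of $m$-tori.

\subsection{Perverse sheaves}\label{subsection:perverse}
We use the middle perversity for complex analytically constructible complexes, and the following facts \cite[Section 10.3]{ks}. Restriction to a closed analytic subspace preserves ${}^pD^{\le d}$. So does $Rj_*$ when $j$ is the inclusion of the complement of a hypersurface, for complexes that extend constructibly. Finally, {\em Artin vanishing} says that if $Z$ is a Stein manifold and $F \in {}^pD^{\le d}(Z)$, then $H^k(Z;F) = 0$ for $k > d$.

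Put $d = 3g-3$. Apply the decomposition theorem \cite{bbd} to the proper map $\M_g^c[3] \to \A_g[3]$, whose source is smooth, and pull back to $\h_g$. This gives a splitting
\[
Rt_* \Q_{\T_g^c} \cong P \oplus P',
\]
equivariant for the level $3$ subgroup. Here $P[d]$ is perverse, and $P'$ is the sum of the terms in perverse degrees other than $d$.

Over the open set of indecomposable principally polarized abelian varieties, $t$ is finite, so $P'$ vanishes there. The preimage of this open set is $\T_g$. Hence
\begin{equation}\label{equation:factor}
H^k(\T_g^c) \to H^k(\T_g) \quad \text{factors through} \quad H^k(\h_g;P).
\end{equation}

Let $Q$ and $Q'$ be the derived pushforwards of $P$ and $P'$ to $Y$. The constant sheaf on a manifold with corners is the derived pushforward of the constant sheaf on its interior, so $Rt_*\Q_X \cong Q \oplus Q'$. By proper base change, for every locally closed $W \subseteq Y$,
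\begin{equation}\label{equation:split}
H^*(t^{-1}W) \cong H^*(W;Q) \oplus H^*(W;Q'),
\end{equation}
compatibly with restriction.

\section{The topology of the cusps}\label{section:cusps}

We begin with a relative form of the contractibility of the complex of cycles.

\begin{lemma}\label{lemma:cycles}
Let $M_0$ be a multicurve, and let $x \in H$ be orthogonal to each of its components. Let $\cQ(M_0,x)$ be the poset of multicurves $M \supseteq M_0$ such that $x \in \pair{S(M)}$ and every curve of $M \setminus M_0$ is nonseparating. Then $\cQ(M_0,x)$ is contractible.
\end{lemma}

\begin{proof}
Let $F$ be a hyperbolic surface, possibly with punctures, let $\bar F$ be its closure, and let $0 \ne y \in H_1(\bar F;\Z)$. Let $\cQ(F;y)$ be the poset of multicurves on $F$ with nonseparating components whose span in $H_1(\bar F)$ contains $y$. We first show that $\cQ(F;y)$ is contractible.

If $F$ is a once-punctured torus, it has one element. Suppose $F$ is closed. The space of real-weighted oriented multicurves representing $y$ is contractible (\cite{bbm}; it is the space $\A_y$ of \cite[Section 2]{hm}). It is the union of the affine spaces
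\[
\Big\{ w \in \R^M : \sum_{c \in M} w_c [c] = y \Big\}
\]
over the multicurves $M$ whose span contains $y$. By the nerve lemma, the poset of such $M$ is contractible. Deleting separating components retracts it onto $\cQ(F;y)$.

Now let $F'$ be $F$ with one more puncture, and let $f: \cQ(F';y) \to \cQ(F;y)$ be the forgetful map. For each $M$, the poset $\{M' : f(M') \supseteq M\}$ retracts onto $f^{-1}(M)$ by deleting curves. The latter is the poset of cells of the Bass--Serre tree dual to $M$ \cite[Theorem 7.1]{kls}. So $f$ is a homotopy equivalence by Quillen's fiber lemma, and the claim follows by induction.

Finally, let $F_v$ be the components of $\Sigma_g \setminus M_0$. We have
\[
\pair{S(M_0)}^\perp / \pair{S(M_0)} = \bigoplus_v H_1(\bar F_v).
\]
Let $(x_v)$ be the image of $x$. Delete from $M \setminus M_0$ the curves that are null-homologous in their $\bar F_v$, and the curves lying in an $F_v$ with $x_v = 0$. This is a decreasing retraction of $\cQ(M_0,x)$ onto $\prod_{x_v \ne 0} \cQ(F_v;x_v)$, which is contractible.
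\end{proof}

\begin{proposition}\label{proposition:retract}
Let $S$ be a system and let $x \in H$ be orthogonal to $S$. The inclusions
\[
X_S \subset X_{\ge S} \supset X_{\ge S}(x)
\]
induce isomorphisms on homology. Consequently,
\[
H^*(Y_S;Q) \cong H^*(Y_{\ge S};Q) \cong H^*(Y_{\ge S}(x);Q).
\]
\end{proposition}

\begin{proof}
Membership in these three subsets of $X$ does not depend on the smoothing parameters of separating nodes. Near a point of $X^{(m)}$, each subset is therefore the product of $\C^m$ with its intersection with $X^{(m)}$. Filter by the number of separating nodes and apply the Thom isomorphism. It then suffices to show that the inclusions are homotopy equivalences after intersecting with each $X^{(m)}$. This can be checked after pulling back along a torus bundle and a covering, and hence in $\widehat{\T}$.

The preimage of $X^{(m)}$ in $\widehat{\T}$ is a disjoint union indexed by the multicurves $\sigma$ consisting of $m$ separating curves. Fix $\sigma$, and consider the multicurves $M$ whose set of separating components is $\sigma$. The three spaces are the unions of the faces $F_M$ over the convex subposets
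\[
\cP_0 = \{S(M) = S\}, \qquad \cP = \{S(M) \supseteq S\}, \qquad \cP(x) = \{M \in \cP : x \in \pair{S(M)}\}.
\]
Let $r: \cP \to \cP_0$ delete the nonseparating curves whose classes are not in $S$. It is a decreasing retraction, and so a homotopy equivalence. For $M_0 \in \cP_0$,
\[
\{M \in \cP(x) : r(M) \supseteq M_0\} = \cQ(M_0,x).
\]
By Lemma \ref{lemma:cycles} and Quillen's fiber lemma, $r|_{\cP(x)}$ is also a homotopy equivalence. This proves the first assertion. The second follows from (\ref{equation:split}).
\end{proof}

\begin{lemma}\label{lemma:unipotent}
If $a \in S$, then $(T_a - 1)^{k+1}$ annihilates $H^k(X_S)$ and $H_k(X_S)$.
\end{lemma}

\begin{proof}
The projection $p: X_S \to \overline{\M}_g$ is $T_a$-invariant. Take a small polydisk chart centered at a stable curve $C$, with a smoothing coordinate $q_c$ for each node $c$. Its preimage in $X$ is a disjoint union of pieces, on each of which the nodes of $C$ have well-defined homology classes up to sign. A piece meets $X_S$ only if some node $c$ has class $\pm a$. Rotating $q_c$ through a full turn then lifts to an isotopy of that piece, from the identity to $T_a$, which preserves $X_S$.

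Thus $T_a$ acts trivially on each sheaf $R^ip_*\Q$. The Leray spectral sequence gives the claim for cohomology, and duality gives it for homology.
\end{proof}

The last lemma measures the cost of reassembling the cusps. For $x \notin \pair S$, let $\cS = \cS(S,x)$ be the poset of systems $S' \supseteq S$ with $x \in \pair{S'}$. By convention $\widetilde H^{-1}(\emptyset) = \Q$.

\begin{lemma}\label{lemma:link}
For $S' \in \cS$, we have $\widetilde H^{i-1}(\cS_{<S'}) = 0$ whenever $i > \nu(S') - \nu(S)$.
\end{lemma}

\begin{proof}
Choose signs for the elements of $E = S' \setminus S$, and consider the affine space
\[
A = \Big\{ w \in \R^E : \sum_{a \in E} w_a a \equiv x \mod \pair S_\R \Big\}.
\]
It is nonempty, of dimension $|E| - \dim(\pair{S'}/\pair S) = \nu(S') - \nu(S)$. For $E' \subseteq E$, the points of $A$ supported in $E'$ form an affine subspace, which is nonempty exactly when $S \cup E' \in \cS$. By the nerve lemma, $\cS_{<S'}$ is homotopy equivalent to the union of these subspaces over $E' \ne E$. This union is either all of $A$ or a polyhedron of dimension less than $\dim A$.
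\end{proof}

\section{Proof of Theorem \ref{theorem:A}}\label{section:A}

We will prove that for every system $S$,
\begin{equation}\label{equation:main}
H^k(Y_{\ge S};Q) = 0 \quad \text{for } k > 2g-3-\nu(S).
\end{equation}
For $S = \emptyset$ this group is $H^k(\h_g;P)$, so Theorem \ref{theorem:A} follows by (\ref{equation:factor}). The proof is by descending induction on $\dim \pair S$.

\para{Step 1: Lagrangian cusps}
Suppose $\dim \pair S = g$, so that $2g-3-\nu(S) = d - |S|$. By Proposition \ref{proposition:retract} we may replace $Y_{\ge S}$ with $Y_S$.

Let $\Lambda \cong \Z^{S}$ be generated by the $T_a^3$ with $a \in S$. A complement to $\C^S$ in $\Sym^2 L_\C$ identifies $\h_g/\Lambda$ with an open subset of $(\C^*)^S \times Z_S$. The form $\sum_{a \in S} a^2$ is positive definite. So $\{0\} \times Z_S$ has an open neighborhood $O$ in $\C^S \times Z_S$ such that the complement $O^\circ$ of the coordinate hyperplanes in $O$ lies in $\h_g/\Lambda$. Write
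\[
j: O^\circ \to O, \qquad \iota: Z_S \to O
\]
for the inclusions.

The complex $P$ descends to $O^\circ$, where it is the pullback of an algebraically constructible complex under the unramified map $O^\circ \to \A_g[3]$. This map extends holomorphically from $O$ to the toroidal compactification, so $P$ extends constructibly to $O$. By Section \ref{subsection:perverse}, $\iota^* Rj_* P \in {}^pD^{\le d}(Z_S)$.

The real oriented blow-up of $O$ along the coordinate hyperplanes is proper over $O$, and the preimage of $Z_S$ is $Y_S/\Lambda$. Proper base change and Artin vanishing on the vector space $Z_S$ now give
\begin{equation}\label{equation:artin}
H^k(Y_S/\Lambda;Q) = H^k(Z_S; \iota^*Rj_*P) = 0 \quad \text{for } k > d.
\end{equation}

Suppose $H^*(Y_S;Q) \ne 0$, and let $m$ be its top nonzero degree. The corner of the Cartan--Leray spectral sequence gives
\[
H^{m+|S|}(Y_S/\Lambda;Q) = H^{|S|}\big(\Lambda; H^m(Y_S;Q)\big) \cong H^m(Y_S;Q)_\Lambda.
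\]
By (\ref{equation:split}) and Lemma \ref{lemma:unipotent}, a power of the augmentation ideal of $\Lambda$ annihilates $H^m(Y_S;Q)$. The coinvariants are therefore nonzero. By (\ref{equation:artin}), $m + |S| \le d$, as required.

\para{Step 2: The inductive step}
Suppose $\dim \pair S < g$. Choose $x \in H$ orthogonal to $S$ with $x \notin \pair S$, and let $\cS = \cS(S,x)$. By Proposition \ref{proposition:retract} we may replace $Y_{\ge S}$ with
\[
W = Y_{\ge S}(x) = \bigcup_{S' \in \cS} Y_{\ge S'}.
\]
This is a locally finite union of closed sets. Consider the complex of sheaves on $W$ whose term in degree $i$ is
\begin{equation}\label{equation:resolution}
\prod_{S_0 < \dots < S_i \text{ in } \cS} \Q_{Y_{\ge S_i}},
\end{equation}
with the simplicial coboundary. Its stalk at a point of $Y_{S'}$ is the cochain complex of the cone $\cS_{\le S'}$, so it is a resolution of $\Q_W$.

Tensor with $Q$ and filter by $|S_i|$. This finite filtration shows that $H^k(W;Q)$ is built from subquotients of the products of the groups
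\[
\widetilde H^{i-1}(\cS_{<S'}) \otimes H^{k-i}(Y_{\ge S'};Q), \qquad S' \in \cS,\quad i \ge 0.
\]
Every $S' \in \cS$ has a larger span than $S$. If one of these groups is nonzero, then Lemma \ref{lemma:link} and the inductive hypothesis give
\[
k \le \big(\nu(S') - \nu(S)\big) + \big(2g-3-\nu(S')\big) = 2g-3-\nu(S).
\]
This proves (\ref{equation:main}). \qed

\section{Sharpness: Theorem \ref{theorem:B}}\label{section:B}

Put $n = 2g-3$. We prove the dual statement, that $H_n(\T_g) \to H_n(\T_g^c) = H_n(X)$ has infinite rank.

Let $a_1, \dots, a_g$ be the classes of an oriented cut system, let $S_*$ be the associated system, and let $L = \pair{S_*}$. Let $N \cong \Z^{g(g+1)/2}$ be the subgroup of $\Sp(H)$ fixing $L$ pointwise, and let $\bar N \cong \Z^{g(g-1)/2}$ be its quotient by the $T_{a_i}$. Set $R = \Q[N]$, and let $\p$ be the kernel of $R \to \Q[\bar N]$, a prime ideal.

\para{Step 1: Localizing at one cusp}
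We claim that the kernel of $H_*(X_{S_*}) \to H_*(X)$ vanishes after localization at $\p$.

Take $x = a_1 + \dots + a_g$ and $\cS = \cS(\emptyset,x)$. By Proposition \ref{proposition:retract} and the homological form of (\ref{equation:resolution}), $H_*(X)$ is computed by the total complex of
\[
\bigoplus_{S_0 < \dots < S_i \text{ in } \cS} C_*(X_{\ge S_i}).
\]
Since $L$ is maximal isotropic, the summands with $\pair{S_i} \ne L$ form a subcomplex. Let $C_L$ be the quotient. The group $N$ fixes every system contained in $L$, so $C_L$ is a complex of $R$-modules.

The system $S_*$ is minimal in $\cS$. So the only chain ending in $S_*$ has length zero, and it contributes the subcomplex $C_*(X_{\ge S_*})$ of $C_L$. Any other system $S'$ spanning $L$ contains a primitive vector $a$ different from all $\pm a_i$. Then $a^2$ has a nonzero off-diagonal entry, so $T_a - 1 \notin \p$. By Lemma \ref{lemma:unipotent} and Proposition \ref{proposition:retract}, $H_*(X_{\ge S'})_\p = 0$. It follows that
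\[
H_*(X_{S_*})_\p \to H_*(C_L)_\p
\]
is an isomorphism. The map $H_*(X_{S_*}) \to H_*(C_L)$ factors through $H_*(X)$, which proves the claim.

\para{Step 2: A cycle near the real locus}
Let $X^\circ \subset X_{S_*}$ be the open set of curves with exactly $g$ nodes. Such a curve is obtained from $\mathbb{P}^1$ by gluing points $p_i$ and $q_i$, encircled by loops of classes $a_i$ and $-a_i$. Thus $X^\circ$ is an $\R^g$-bundle over a principal $\bar N$-cover of $\M_{0,2g}$. The monodromy about a boundary divisor of $\overline{\M}_{0,2g}$ is $T_c$, where $c \in L$ is the class of its vanishing cycle.

Let $\Delta \subset \M_{0,2g}$ be the $n$-cell of real configurations in the cyclic order $p_1, \dots, p_g, q_1, \dots, q_g$. Its closure in $\overline{\M}_{0,2g}$ is an associahedron. Consider the $2g$-gon in $L_\R$ with successive edge vectors $a_1, \dots, a_g, -a_1, \dots, -a_g$. The facets of the associahedron correspond to the diagonals of this polygon, and the vanishing class of a facet is the diagonal vector.

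Center the polygon at the origin. Its vertices, in order, are $v_1, \dots, v_g, -v_1, \dots, -v_g$, where the $v_i$ form a basis of $L_\R$. Because $g \ge 3$, we can define a symmetric bilinear form $\beta$ by
\[
\beta(v_i,v_i) = 1, \qquad \beta(v_i,v_{i+1}) = 1 \quad (i<g), \qquad \beta(v_g,v_1) = -1,
\]
with all remaining entries zero. For distinct vertices $u$ and $w$, the value $\beta(u,w)$ is $1$ if they are adjacent and is at most $0$ otherwise. Hence
\begin{equation}\label{equation:beta}
\beta(a_i,a_i) = 0 \text{ for all } i, \qquad \beta(c,c) > 0 \text{ for every diagonal } c.
\end{equation}

In particular, no diagonal is $0$ or $\pm a_i$. So curves on the boundary of $\Delta$ do not belong to $X_{S_*}$, and the preimage of $\Delta$ in $X^\circ$ is closed in $X_{S_*}$. This preimage is a locally finite disjoint union of translates $\gamma \widetilde\Delta$, for $\gamma \in \bar N$, of a cooriented submanifold of codimension $n$. We obtain an $R$-linear map
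\[
I: H_n(X_{S_*}) \to \Q[\bar N], \qquad I(z) = \sum_{\gamma \in \bar N} (z \cdot \gamma\widetilde\Delta)\, \gamma.
\]

The monodromy about each facet is nontrivial in $\bar N$. Over the fraction field of $\Q[\bar N]$, the cell $\Delta$ therefore has a regularization, which is a compact twisted cycle. By the formula of Kita--Yoshida \cite{ky} (see \cite{mizera} for associahedra), its intersection number with $\Delta$ is, up to a unit,
\begin{equation}\label{equation:ky}
\sum_{F} \prod_{c \in F} \frac{1}{T_c - 1}.
\end{equation}
Here $F$ runs over all sets of pairwise noncrossing diagonals, including the empty set.

For $s>1$, the form $\beta$ defines a character of $\bar N$ with $T_c \mapsto s^{\beta(c,c)}$. By (\ref{equation:beta}), the value of (\ref{equation:ky}) at this character tends to $1$ as $s \to \infty$. So (\ref{equation:ky}) is nonzero. Clearing denominators gives a class $z \in H_n(X_{S_*})$, supported in $X^\circ$, with $I(z) \ne 0$.

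\para{Step 3: Conclusion}
Suppose $r \in R$ and $rz$ maps to zero in $H_n(X)$. By Step 1, $r'rz = 0$ for some $r' \notin \p$. Applying $I$ and using that $R/\p$ is a domain, we find $r \in \p$. The image of $Rz$ in $H_n(X)$ therefore surjects onto $R/\p$, and is infinite-dimensional.

All these classes are supported in $X^\circ \subset X^{(0)}$. Since $X^{(0)}$ is a manifold with corners with interior $\T_g$, they come from $H_n(\T_g)$. \qed

\section{Applications to surface bundles}\label{section:applications}

Let $\pi: \mathcal{C}^c \to \T_g^c$ be the universal curve. It is a proper map of complex manifolds. Its restriction $\mathcal{C} \to \T_g$ is the universal surface bundle with Torelli monodromy, and $\mathcal{C}$ is a $K(\I_{g,*},1)$. Call a class on $\T_g$ or $\mathcal{C}$ {\em extendable} if it is restricted from $\T_g^c$ or $\mathcal{C}^c$. Extendable classes are closed under cup products, under $\pi^*$, and under the Gysin homomorphism $\pi_!$.

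\begin{proof}[Proof of Theorem \ref{theorem:C}]
The fundamental groups of $\T_g^c$ and $\mathcal{C}^c$ are the quotients of $\I_g$ and $\I_{g,*}$ by the meridians of the boundary divisors. These meridians are Dehn twists about separating curves. For $g \ge 3$, Johnson \cite{johnson} showed that such twists vanish in first rational homology. So all classes in $H^1(\I_g)$ and $H^1(\I_{g,*})$ are extendable, and (1) follows from Theorem \ref{theorem:A}.

The Euler class $e$ is also extendable, by means of the relative dualizing sheaf. Let $u \in H^k(\mathcal{C})$ be any extendable class. Choose $\epsilon_1, \dots, \epsilon_{2g} \in H^1(\mathcal{C})$ restricting to a basis of $H^1(\Sigma_g)$. They exist by the splitting of \cite{km}, recalled in \cite[Section 3]{salter}. By Leray--Hirsch,
\[
u = \pi^*(u_0) + \sum_{i=1}^{2g} \pi^*(u_i)\,\epsilon_i + \pi^*(u_e)\, e,
\]
where $u_0$ has degree $k$, each $u_i$ has degree $k-1$, and $u_e$ has degree $k-2$.

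These coefficients are extendable. First, $\pi_!(u) = (2-2g)u_e$. Next, put $u' = u - \pi^*(u_e)e$. The classes $\pi_!(u'\epsilon_j)$ are obtained from the $u_i$ by applying the invertible intersection matrix, so the $u_i$ are extendable. It follows that $\pi^*(u_0)$ is extendable, and so is $\pi_!(\pi^*(u_0)e) = (2-2g)u_0$.

By Theorem \ref{theorem:A}, $u = 0$ when $k \ge 2g$, which proves (3). When $k \ge 2g-1$, it shows that $u$ is a multiple of $e$. Now $e$ pulls back to zero on $\I_g^1$, and $H^1(\I_{g,*}) \to H^1(\I_g^1)$ is an isomorphism \cite{johnson}. This proves (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:D}]
By \cite{gaifullin, krw}, in degrees at most $(G-4)/4$ the ring $H^*(\I_G^1)$ is generated by the components of the twisted MMM classes. The contraction relations in that presentation express each of these as a polynomial in classes of degree one. So $H^k(\I_G^1)$ is spanned by products of $k$ classes of degree one. These restrict to zero on $\I_g^1$ by Theorem \ref{theorem:C}(2), and the statement follows by duality.
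\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:E}]
The closure of the cycle in the smooth stack $\M_g^c[\ell]$ has a cohomology class of degree at least $2g-2$. Pull it back to $\T_g^c$ and apply Theorem \ref{theorem:A}.
\end{proof}

\end{document}
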